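\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\e{\mathscr E}\def\F{\mathscr F}\def\D{\mathscr D}
\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cK{\mathcal K}
\def\bE{\mathbb E}\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bR{\mathbb R}
\def\d{\mathrm d}\def\eps{\varepsilon}
\def\lan{\langle}\def\ran{\rangle}

\title{\bf Variational formulas for the Laplace transform and exponential moments of the exit time of non-symmetric Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single variational formula is proved for the Laplace transform, the mean and all exponential moments of the exit time of a Hunt process associated with a regular lower bounded semi-Dirichlet form. It requires no symmetry, no transience and no restriction on the Laplace parameter. A second formula, written with the generator, holds for every Borel right process and every initial distribution, without a sector condition. Applications include a comparison theorem for exponential moments, their limit under a large divergence-free drift, and a lower bound in terms of eigenfunctions.
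\end{abstract}

\section{Introduction}

This paper gives variational formulas for the exit time of a non-symmetric Markov process that hold for every real value of the Laplace parameter.

Without symmetry, Dirichlet principles take an inf-sup form; see \cite{Pi88,GL14,LMS19} for boundary value problems and capacities. For hitting and exit times, such formulas were obtained by Huang and Mao \cite{HM18} for Markov chains, by Huang, Kim and Mao \cite{HKM} for diffusions, and by Huang, Kim, Mao and Wang \cite{HKMW} for semi-Dirichlet forms. The method was later applied to asymptotic variances under a sector condition \cite{HMW}, and to polynomial moments of exit times of symmetric processes \cite{HW}.

To describe the result of \cite{HKMW}, let $E$ be a locally compact separable metric space and $\mu$ a Radon measure with full support. Let $X$ be the Hunt process of a regular lower bounded semi-Dirichlet form $(\e,\F)$ on $L^2(E,\mu)$, with lower bound constant $\beta_0\geq0$ (see Section \ref{s2}). Put $\e_\beta=\e+\beta\lan\cdot,\cdot\ran_2$ for $\beta\in\bR$. Elements of $\F$ are always represented by quasi-continuous versions.

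Fix a non-empty open set $\Omega\subset E$ and let $\tau_\Omega=\inf\{t\geq0:X_t\notin\Omega\}$. For a measure $\nu$ with $\nu(\Omega)>0$, define
$$
T_\beta(\nu)=\bE_\nu\int_0^{\tau_\Omega}e^{-\beta t}\d t\in(0,\infty],\qquad\beta\in\bR.
$$
Thus, for $\beta>0$,
$$
T_\beta(\nu)=\frac{\bE_\nu[1-e^{-\beta\tau_\Omega}]}{\beta},\qquad
T_0(\nu)=\bE_\nu[\tau_\Omega],\qquad
T_{-\beta}(\nu)=\frac{\bE_\nu[e^{\beta\tau_\Omega}-1]}{\beta}.
$$
Let $\F^\Omega=\{f\in\F:f=0\text{ q.e. on }\Omega^c\}$ and $\cN_{\Omega,\delta}=\{f\in\F^\Omega:\mu(f)=\delta\}$. By \cite[Theorem 1.1]{HKMW},
\begin{equation}\label{add}
\frac1{T_\beta(\mu)}=\inf_{f\in\cN_{\Omega,1}}\sup_{g\in\cN_{\Omega,0}}\e_\beta(f+g,f-g)
\end{equation}
for $\beta>\beta_0$, and also for $\beta=0$ if $\beta_0=0$ and $(\e,\F^\Omega)$ is transient. Exponential moments are treated in \cite[Theorem 1.4]{HKMW} and \cite[Theorem 1.2]{HKM} for symmetric processes only. Some restriction is unavoidable, because \eqref{add} can fail even for positive $\beta$ (Remark \ref{r-ex}). We remove the restrictions by replacing $f\pm g$ with $fe^{\pm g}$.

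Write $P^\Omega_th(x)=\bE_x[h(X_t);t<\tau_\Omega]$ and $R^\Omega_\lambda=\int_0^\infty e^{-\lambda t}P_t^\Omega\d t$. Let $\F_b^\Omega$ be the set of bounded elements of $\F^\Omega$, and let $\|v\|=\e_{\beta_0+1}(v,v)^{1/2}$. A measure $\nu'$ on $\Omega$ has \emph{finite energy} if it charges no set of zero capacity and $v\mapsto\nu'(v)$ is a bounded functional on $(\F^\Omega,\|\cdot\|)$. We call a non-zero Radon measure on $\Omega$ \emph{admissible} if it is the limit of an increasing sequence of finite measures of finite energy. Every non-zero Radon measure $\nu\ll\mu$ on $\Omega$ is admissible, and so is the Dirac mass at a point of positive capacity. For admissible $\nu$, set
$$
\cK_{\Omega,\nu}=\big\{f\in\F_b^\Omega:\ f\geq0,\ \mu(f)=1,\ (\mu+\nu)(f>0)<\infty,\ f\mu\ll\nu R_1^\Omega\big\}.
$$
The last condition says that $f$ lives where the process can go. It holds automatically for $\nu=\mu|_\Omega$, in which case we write $\cK_\Omega$.

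\begin{thm}\label{main1}
Let $X$ be the Hunt process of a regular lower bounded semi-Dirichlet form $(\e,\F)$, let $\Omega\subset E$ be open and let $\nu$ be admissible. Then for every $\beta\in\bR$,
\begin{equation}\label{mult}
\frac1{T_\beta(\nu)}=\inf_{f\in\cK_{\Omega,\nu}}\ \sup_{g\in\F_b^\Omega}\
\frac{\e_\beta(fe^g,fe^{-g})\vee0}{\nu(fe^g)\,\mu(fe^{-g})},
\end{equation}
with the conventions $1/\infty=0$, $0/0=0$ and $c/0=\infty$ for $c>0$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] Finiteness of $T_\beta(\nu)$ is not assumed, so \eqref{mult} is also a criterion for exponential integrability. For $\gamma>0$, we have $\bE_\mu[e^{\gamma\tau_\Omega}-1]<\infty$ if and only if there is $c>0$ such that each $f\in\cK_\Omega$ satisfies
$$
\e(fe^g,fe^{-g})\geq\gamma\mu(f^2)+c\,\mu(fe^g)\mu(fe^{-g})\quad\text{for some }g\in\F_b^\Omega.
$$
\item[(2)] The optimal $f$ in \eqref{add} is the normalized arithmetic mean of the solutions of Poisson's equation and its dual. Formula \eqref{mult} is built on their geometric mean. Multiplicative variations of this kind go back to the eigenvalue formulas of Donsker and Varadhan \cite{DV75}, Friedland and Karlin \cite{FK75} and Holland \cite{Ho78}. Pinsky \cite{Pi88} used them for boundary value problems of smooth elliptic operators on bounded domains.

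For a finite chain that is irreducible on $\Omega$, with killed generator $\cL$, one can deduce \eqref{mult} by applying \cite{DV75} to the rank-one perturbation $u\mapsto\cL u-\beta u+\theta\nu(u)$. In Theorem \ref{main1} there is no compactness or irreducibility, and Poisson's equation need not have a solution in $\F$. We therefore construct almost optimal functions from the paths of $X$.
\end{itemize}
\end{rem}

The first consequence extends the comparison theorems \cite[Theorem 2.3]{HKMW} and \cite[Theorem 2.1]{HKM} to exponential moments. It also shows that in the symmetric case \eqref{mult} takes the form found in \cite[Corollary 1.3 and Theorem 1.4]{HKMW}.

\begin{cor}\label{c-comp}
Let $\Omega\subset E$ be open and $\beta\in\bR$.
\begin{itemize}
\item[\rm(1)] Let $\e^{(k)}=\e^{(0)}+k\check\e$, where $\e^{(0)}$ is symmetric and $\check\e$ is antisymmetric on $\F$. If $|l|\leq|k|$ and both $(\e^{(k)},\F)$ and $(\e^{(l)},\F)$ are regular lower bounded semi-Dirichlet forms, then their processes satisfy $T^{(k)}_\beta(\mu)\leq T^{(l)}_\beta(\mu)$.
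\item[\rm(2)] If $\e$ is symmetric and $\nu=\mu|_\Omega$, the supremum in \eqref{mult} is attained at $g=0$. Hence $1/T_\beta(\mu)=\inf_{f\in\cK_\Omega}\e_\beta(f,f)\vee0$.
\end{itemize}
\end{cor}

We also determine, up to one endpoint, how far \eqref{add} itself extends. Set
$$
\lambda_*(\Omega)=\inf\{\e(g,g):g\in\cN_{\Omega,0},\ \mu(g^2)=1\}\geq-\beta_0.
$$

\begin{prop}\label{p-range}
Let $\beta\in\bR$ satisfy $T_\beta(\mu)<\infty$. If $\beta>-\lambda_*(\Omega)$, then \eqref{add} holds. If $\beta<-\lambda_*(\Omega)$, then its right-hand side is $+\infty$ and \eqref{add} fails.
\end{prop}

The second main result dispenses with the form. Let $X$ now be any Borel right process on a Polish space $E$, possibly with finite lifetime, and keep the notation $\tau_\Omega$, $T_\beta$, $P_t^\Omega$, $R_\lambda^\Omega$. Functions are taken to be universally measurable. Let $\D$ be the set of bounded functions $u$ for which there is a bounded function $\cL u$ on $\Omega$ such that
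$$
u(X_{t\wedge\tau_\Omega})-\int_0^{t\wedge\tau_\Omega}\cL u(X_s)\d s
$$
is a $\bP_x$-martingale for every $x\in\Omega$. Any such function may serve as $\cL u$ below. Put $\D_+=\{u\in\D:\inf u>0\}$. Let $\mathcal P_{\Omega,\nu}$ be the set of probability measures $m\ll\nu R_1^\Omega$ on $\Omega$.

\begin{thm}\label{main2}
Let $X$ be a Borel right process, $\Omega\subset E$ an open set and $\nu$ any probability measure on $\Omega$. Then for every $\beta\in\bR$,
\begin{equation}\label{gen}
\frac1{T_\beta(\nu)}=\inf_{m\in\mathcal P_{\Omega,\nu}}\ \sup_{u\in\D_+}\
\frac{\big(\beta-m(\cL u/u)\big)\vee0}{\nu(u)\,m(1/u)}.
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{main2} involves no reference measure, dual process or sector condition. It applies, for instance, to degenerate diffusions and piecewise deterministic processes started at a point. The condition $m\ll\nu R^\Omega_1$ cannot be dropped: for $\beta=0$, the Dirac mass at an inaccessible absorbing state in $\Omega$ would make the right-hand side vanish.
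\end{rem}

From Theorem \ref{main2} we obtain a non-reversible version of \cite[Corollary 1.6(2)]{HKMW}, which corresponds to the case $\phi=\widetilde\phi$.

\begin{cor}\label{c-low}
In the setting of Theorem \ref{main2}, let $\lambda_0>0$ and let $\phi,\widetilde\phi:\Omega\to[0,\infty)$ satisfy $\nu(\widetilde\phi)<\infty$, $\nu(\phi\widetilde\phi)=1$ and
$$
P_t^\Omega\phi=e^{-\lambda_0t}\phi,\qquad(\widetilde\phi\nu)P_t^\Omega=e^{-\lambda_0t}\,\widetilde\phi\nu,\qquad t\geq0.
$$
Then $T_\beta(\nu)\geq\nu\big((\phi\widetilde\phi)^{1/2}\big)^2/(\lambda_0+\beta)$ for all $\beta>-\lambda_0$. In particular,
$$
\bE_\nu[\exp(\gamma\tau_\Omega)]\geq1+\frac{\gamma}{\lambda_0-\gamma}\,\nu\big((\phi\widetilde\phi)^{1/2}\big)^2,\qquad0<\gamma<\lambda_0.
$$
\end{cor}

Theorem \ref{main1} and Corollary \ref{c-comp} are proved in Subsection \ref{s21}, and Proposition \ref{p-range} in Subsection \ref{s22}. Subsection \ref{s23} treats jump diffusions with a large drift. Section \ref{s3} contains the proofs of Theorem \ref{main2} and Corollary \ref{c-low}. From now on we abbreviate $\tau_\Omega$, $P_t^\Omega$, $R_\lambda^\Omega$ to $\tau$, $P_t$, $R_\lambda$.

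\section{The exit time of Hunt processes}\label{s2}

We begin with the facts about forms that the proofs use. The definitions are those of \cite{O13,HKMW}. In particular, $\e_{\beta_0}(v,v)\geq0$, the space $(\F,\|\cdot\|)$ is a Hilbert space on which $\e$ is bounded, and for $v\in\F$,
\begin{equation}\label{markov}
v^+\wedge1\in\F\quad\text{and}\quad\e(v^+\wedge1,\,v-v^+\wedge1)\geq0.
\end{equation}
The following results are standard. For (F1) see \cite[Section 3.5, in particular Theorem 3.5.7]{O13}, for (F2) see \cite[Theorem I.2.13]{MR92}, and for (F3) see \cite[Chapters 2 and 3]{O13}.
\begin{itemize}
\item[(F1)] $(\e,\F^\Omega)$ is a lower bounded semi-Dirichlet form on $L^2(\Omega,\mu)$, and $\F^\Omega$ is the closure of the continuous functions in $\F$ with compact support in $\Omega$. For $\lambda>\beta_0$ and $h\in L^2(\Omega,\mu)$, the function $R_\lambda h$ is a quasi-continuous element of $\F^\Omega$, and $\e_\lambda(R_\lambda h,v)=\lan h,v\ran_2$ for all $v\in\F^\Omega$.
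\item[(F2)] As $\lambda\to\infty$, $\lambda R_\lambda v\to v$ in $L^2$ if $v\in L^2(\Omega,\mu)$, and in $\|\cdot\|$ if $v\in\F^\Omega$.
\item[(F3)] A quasi-continuous function that is non-negative a.e. on an open set is non-negative q.e. on that set. If $O_n$ are decreasing open sets whose capacities tend to $0$, then for q.e. $x$ the limit of their hitting times is $\bP_x$-a.s. at least the lifetime.
\end{itemize}

Define $\e^{[\lambda]}(v,v')=\lambda\lan v-\lambda R_\lambda v,v'\ran_2$ on $L^2(\Omega,\mu)$. By (F1), this equals $\e(\lambda R_\lambda v,v')$ when $v'\in\F^\Omega$, and $\e(\lambda R_\lambda v,\lambda R_\lambda v)\leq\e^{[\lambda]}(v,v)$. So (F2) and weak compactness give
\begin{gather}
\lim_{\lambda\to\infty}\e^{[\lambda]}(v,v')=\e(v,v')\quad\text{for }v,v'\in\F^\Omega,\label{ap1}\\
\limsup_{\lambda\to\infty}\e^{[\lambda]}(v,v)<\infty\ \Longrightarrow\ v\in\F^\Omega.\label{ap2}
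\end{gather}

The symmetric part of $\e$ need not be a Dirichlet form, so we include a proof of the functional calculus we need. It shows in particular that $fe^{\pm g}\in\F_b^\Omega$ in \eqref{mult}.

\begin{lem}\label{l-alg}
There is a constant $C$ such that, if $v\in\F^\Omega$, $0\leq v\leq M$, $\Phi\in C^2[0,M]$ and $\Phi(0)=0$, then $\Phi(v)\in\F^\Omega$ and
\begin{equation}\label{calc}
\|\Phi(v)\|\leq C\Big(|\Phi'(M)|+\int_0^M|\Phi''(s)|\d s\Big)\|v\|.
\end{equation}
The space $\F_b^\Omega$ is an algebra, and it is stable under $C^2$ functions vanishing at $0$. Products of families that are bounded in both $\|\cdot\|$ and $\|\cdot\|_\infty$ are bounded in $\|\cdot\|$.
\end{lem}

\begin{proof}
For $v\in\F^\Omega$ and $s>0$, put $v_s=v^+\wedge s$. By \eqref{markov} and $\lan v_s,v-v_s\ran_2\geq0$,
$$
\|v_s\|^2\leq\e_{\beta_0+1}(v_s,v)\leq C\|v_s\|\|v\|,
$$
so $\|v_s\|\leq C\|v\|$. If $0\leq v\leq M$, then $\Phi(v)=\Phi'(M)v_M-\int_0^Mv_s\Phi''(s)\d s$. Closed balls of $\F^\Omega$ are convex and closed in $L^2$, which gives \eqref{calc}. The other claims follow from $\Phi(v)=\Phi(v^+)+\Phi(-v^-)$ and $4vv'=(v+v')^2-(v-v')^2$.
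\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{s21}

The next two lemmas do not use the form, and they hold for any Borel right process. Note that $\D$ contains the constants. It also contains $R_\lambda h$ for bounded $h$ and $\lambda>0$, with
\begin{equation}\label{LR}
\cL R_\lambda h=\lambda R_\lambda h-h.
\end{equation}
This follows from the Markov property, since $R_\lambda h=0$ off $\Omega$ and $P_tR_\lambda h-R_\lambda h=\int_0^tP_s(\lambda R_\lambda h-h)\d s$.

The first lemma supplies test measures for the infimum. Its proof combines a classical exponential martingale with Jensen's inequality, as in the Gibbs variational principle.

\begin{lem}\label{l-occ}
Let $\beta\in\bR$ and let $\nu'$ be a finite measure on $\Omega$. Let $\sigma$ be a bounded random time with $0\le\sigma\leq\tau$ and $T':=\bE_{\nu'}\int_0^\sigma e^{-\beta t}\d t>0$. Define a finite non-zero measure $m$ on $\Omega$ by
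\begin{equation}\label{occ}
m(h)=\bE_{\nu'}\int_0^\sigma e^{-\beta t}\int_0^th(X_s)\,\d s\,\d t.
\end{equation}
Then for all $u\in\D_+$ and all constants $c\geq\nu'(u)/T'$,
\begin{equation}\label{key}
\int_\Omega\Big(\beta-\frac{\cL u+c}{u}\Big)\d m\leq0.
\end{equation}
\end{lem}

\begin{proof}
For any $c\geq0$, put $V=(\cL u+c)/u$ and $Z_t=\exp(-\int_0^{t\wedge\tau}V(X_s)\d s)$. The function $V$ is bounded. Write $u(X_{t\wedge\tau})=M_t+B_t$, where $B_t=\int_0^{t\wedge\tau}\cL u(X_s)\d s$ and $M$ is a martingale. Then
$$
\bE_x[M_tZ_t]=u(x)+\bE_x\int_0^tM_s\d Z_s,\qquad B_tZ_t=\int_0^tB_s\d Z_s+\int_0^tZ_s\d B_s.
$$
Since $\cL u-Vu=-c$, these identities add up to
\begin{equation}\label{mart}
\bE_x[u(X_{t\wedge\tau})Z_t]+c\,\bE_x\int_0^{t\wedge\tau}Z_s\d s=u(x),\qquad x\in\Omega.
\end{equation}

Now let $c\geq\nu'(u)/T'$, and consider the probability measure
$$
\bQ(\d\omega,\d t)=\frac1{T'}e^{-\beta t}{\bf1}_{\{t<\sigma(\omega)\}}\bP_{\nu'}(\d\omega)\d t.
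$$
The variable $Y=\int_0^t(\beta-V)(X_s)\d s$ is bounded under $\bQ$, and \eqref{mart} gives
$$
\int e^Y\d\bQ=\frac1{T'}\bE_{\nu'}\int_0^\sigma Z_t\d t\leq\frac{\nu'(u)}{cT'}\leq1.
$$
By Jensen's inequality, $m(\beta-V)=T'\int Y\d\bQ\leq0$.
\end{proof}

The second lemma supplies test functions for the supremum. They are bounded approximate solutions of Poisson's equation.

\begin{lem}\label{l-poi}
Assume that $T_\beta(\nu)<\infty$. Let $0\leq\xi\leq1$ and $\gamma>\beta\vee0$, and define
$$
w_0=0,\qquad w_n=R_\gamma\big(\xi+(\gamma-\beta)w_{n-1}\big),\qquad r_n=(\gamma-\beta)(w_n-w_{n-1}).
$$
Then $0\leq w_n\in\D$, $(\beta-\cL)w_n=\xi-r_n$ and $\nu(w_n)\leq T_\beta(\nu)$. Moreover, for every $\eps>0$ and every finite non-zero measure $m\ll\nu R_1$,
\begin{equation}\label{rest}
\lim_{n\to\infty}\frac{m\big(r_n/(w_n+\eps)\big)}{m\big(1/(w_n+\eps)\big)}=0.
\end{equation}
\end{lem}

\begin{proof}
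The equation for $w_n$ follows from \eqref{LR}. Since $R_\gamma^{j+1}=\int_0^\infty\frac{t^j}{j!}e^{-\gamma t}P_t\,\d t$,
$$
w_n=\sum_{j=0}^{n-1}(\gamma-\beta)^jR_\gamma^{j+1}\xi\ \uparrow\ w:=\int_0^\infty e^{-\beta t}P_t\xi\,\d t.
$$
For each $s\geq0$ we have $\nu(P_sw)\leq e^{\beta s}T_\beta(\nu)<\infty$. Thus $\nu(w_n)\leq T_\beta(\nu)$, and $w$ is finite $\nu R_1$-a.e., hence $m$-a.e. So $r_n\to0$ $m$-a.e., while $0\leq r_n/(w_n+\eps)\leq\gamma-\beta$. By dominated convergence, the numerator in \eqref{rest} tends to $0$ and the denominator tends to $m(1/(w+\eps))>0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
Write $T=T_\beta(\nu)$, and let $J(f)$ be the supremum in \eqref{mult}. It is unchanged when $f$ is multiplied by a positive constant.

\medskip
\emph{Step 1: $J(f)\geq1/T$ for every $f\in\cK_{\Omega,\nu}$.}
We may assume that $T$ and $J(f)$ are finite. Apply Lemma \ref{l-poi} with $m=f^2\mu$, $\xi={\bf1}_{\{f>0\}}\in L^2(\Omega,\mu)$ and $\gamma>\beta\vee\beta_0$. By (F1), $w_n\in\F_b^\Omega$ and
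\begin{equation}\label{weak}
\e(w_n,v)=\lan\xi-r_n-\beta w_n,v\ran_2,\qquad v\in\F^\Omega.
\end{equation}
For $\eps,\delta>0$, set
$$
u=w_n+\eps,\qquad\varphi=\frac f{f+\delta},\qquad p=u\varphi,\qquad q=\frac{f(f+\delta)}u.
$$
By Lemma \ref{l-alg}, $g=\log(1+w_n/\eps)-\log(1+f/\delta)$ belongs to $\F_b^\Omega$. Also $p=(\eps/\delta)fe^g$ and $q=(\delta/\eps)fe^{-g}$. Therefore
\begin{equation}\label{low1}
\e_\beta(p,q)\leq J(f)\nu(p)\mu(q)\leq J(f)\big(T+\eps\nu(f>0)\big)\mu(q).
\end{equation}

We bound the left-hand side from below. Concavity of $s\mapsto s/(s+\delta)$ gives
$$
\varphi(y)\leq\varphi(x)^2+\frac{\delta}{(f(x)+\delta)^2}f(y),
$$
with equality for $y=x$. Multiply by $u(y)$ and integrate against $\lambda R_\lambda(x,\d y)$. Since $\lambda R_\lambda1\leq1$, we get
$$
p-\lambda R_\lambda p\geq\varphi^2(w_n-\lambda R_\lambda w_n)+\frac{\delta}{(f+\delta)^2}\big(uf-\lambda R_\lambda(uf)\big).
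$$
Now multiply by $\lambda q$, integrate against $\mu$ and let $\lambda\to\infty$. By Lemma \ref{l-alg} and \eqref{ap1},
\begin{equation}\label{low2}
\e(p,q)\geq\e(w_n,f^2\varphi/u)+\e(uf,\delta\varphi/u).
\end{equation}

Let $\delta\to0$ with $n$ and $\eps$ fixed. For $\Phi(s)=\delta s/(s+\delta)$, the bracket in \eqref{calc} equals $\Phi'(0)=1$. So $\delta\varphi$ stays bounded in $\F^\Omega$. The same is true of $\delta\varphi/u$, because $1/u-1/\eps\in\F_b^\Omega$. As $0\leq\delta\varphi\leq f\wedge\delta$, the functions $\delta\varphi/u$ tend to $0$ in $L^2$, and hence weakly in $\F^\Omega$. Thus the last term of \eqref{low2} tends to $0$.

By \eqref{weak}, the first term on the right of \eqref{low2} tends to $m((1-r_n-\beta w_n)/u)$. Moreover, $\lan p,q\ran_2=m(\Omega)$ and $\mu(q)\to m(1/u)$. So \eqref{low1} yields
$$
m\Big(\frac{1+\beta\eps-r_n}{w_n+\eps}\Big)\leq J(f)\big(T+\eps\nu(f>0)\big)\,m\Big(\frac1{w_n+\eps}\Big).
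$$
By \eqref{rest}, it follows that $1+\beta\eps\leq J(f)(T+\eps\nu(f>0))$. Letting $\eps\to0$ completes Step 1.

\medskip
\emph{Step 2: construction of test functions.}
Let $\nu'\leq\nu$ be a finite non-zero measure of finite energy, and fix $\gamma>\beta_0$. By the Lax--Milgram theorem, there is $\widetilde h\in\F^\Omega$ with $\e_\gamma(v,\widetilde h)=\nu'(v)$ for all $v\in\F^\Omega$. Taking $v=R_\gamma h$ and using (F1), we see that $\nu'R_\gamma=\widetilde h\mu$.

Choose decreasing open sets $O_n$, with capacities tending to $0$, such that $\widetilde h$ is finite and continuous on $E\setminus O_n$. Choose relatively compact open sets $\Omega_n\uparrow\Omega$ with $\overline{\Omega}_n\subset\Omega_{n+1}$. Then $\widetilde h$ is bounded on the compact set $K_n=\overline{\Omega}_n\setminus O_n$. Quasi-left continuity gives $\tau_{\Omega_n}\uparrow\tau$ a.s. Together with (F3), this shows that
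$$
\sigma_n:=n\wedge\inf\{t\geq0:X_t\notin K_n\}\ \uparrow\ \tau\qquad\bP_{\nu'}\text{-a.s.}
$$

Fix $n$ so large that $T'=\bE_{\nu'}\int_0^{\sigma_n}e^{-\beta t}\d t>0$, and let $m$ be given by \eqref{occ} with $\sigma=\sigma_n$. Then
$$
m\leq ne^{(|\beta|+\gamma)n}\,{\bf1}_{K_n}\,\nu'R_\gamma=ne^{(|\beta|+\gamma)n}\,{\bf1}_{K_n}\widetilde h\mu.
$$
Hence $m=f^2\mu$ for a bounded non-zero function $f\geq0$ that vanishes off $K_n$, and $f\mu\ll\nu R_1$.

\medskip
\emph{Step 3: $f\in\F^\Omega$ and $J(f)\leq1/T'$.}
Let $g$ be bounded and measurable, and put $p=fe^g$ and $q=fe^{-g}$. Choose a constant
\begin{equation}\label{cc}
c>\frac1{T'}\limsup_{\lambda\to\infty}\nu'(\lambda R_\lambda p).
\end{equation}
This is possible because $p$ is bounded and $\nu'$ is finite. Let $u=\lambda^{-2}+R_\lambda(\lambda p+c)\in\D_+$. Then
\begin{equation}\label{ub}
u\leq\lambda R_\lambda p+c\lambda^{-1}+\lambda^{-2},
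\end{equation}
so $\nu'(u)\leq cT'$ for large $\lambda$. By \eqref{LR} and the inequality $s+s^{-1}\geq2$,
$$
-\frac{\cL u+c}u\geq\lambda\Big(\frac pu-1\Big)\geq\lambda\Big(1-\frac up\Big)\quad\text{on }\{f>0\}.
$$
Insert this into \eqref{key}, and use $m=pq\,\mu$ and \eqref{ub}. For large $\lambda$ we obtain
\begin{equation}\label{up}
\beta\lan p,q\ran_2+\e^{[\lambda]}(p,q)\leq(c+\lambda^{-1})\mu(q).
\end{equation}

For $g=0$, \eqref{up} and \eqref{ap2} show that $f\in\F^\Omega$. By (F3), its quasi-continuous version vanishes q.e. off $K_n$. Thus $f/\mu(f)\in\cK_{\Omega,\nu}$.

Next let $g\in\F_b^\Omega$, so that $p,q\in\F_b^\Omega$. Since $\nu'$ has finite energy, (F2) shows that the upper limit in \eqref{cc} equals $\nu'(p)$. In \eqref{up}, let $\lambda\to\infty$ and then $c\downarrow\nu'(p)/T'$. This gives
$$
\e_\beta(p,q)\leq\nu'(p)\mu(q)/T'\leq\nu(p)\mu(q)/T'.
$$
Hence $J(f)\leq1/T'$.

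Finally, $T'\uparrow T_\beta(\nu')$ as $n\to\infty$, and $T_\beta(\nu')\uparrow T$ along a sequence $\nu'\uparrow\nu$. Therefore $\inf J\leq1/T$, also when $T=\infty$. With Step 1, this proves \eqref{mult}. \qed

\medskip
If $B\subset\Omega$ has finite measure and $\mu R_1(B)=0$, then $R_\lambda{\bf1}_B=0$ a.e. for all $\lambda$, and so $\mu(B)=0$ by (F2). This justifies the claim in the introduction that the absolute continuity condition is automatic for $\nu=\mu|_\Omega$.

\medskip
\noindent{\bf Proof of Corollary \ref{c-comp}.}
(1) By (F1), the spaces $\F^\Omega$ and $\cK_\Omega$ are the same for the two forms. Replacing $g$ by $-g$ changes the sign of $\check\e(fe^g,fe^{-g})$. It preserves $\e^{(0)}_\beta(fe^g,fe^{-g})$ and the denominator in \eqref{mult}. So the supremum in \eqref{mult} for $\e^{(k)}$ equals
\begin{equation}\label{Jk}
J_k(f)=\sup_{g\in\F_b^\Omega}\frac{\big(\e^{(0)}_\beta(fe^g,fe^{-g})+|k|\,|\check\e(fe^g,fe^{-g})|\big)\vee0}{\mu(fe^g)\mu(fe^{-g})},
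\end{equation}
which is non-decreasing in $|k|$.

(2) The measure $\mu(\d x)R_\lambda(x,\d y)$ is symmetric, so
$$
\lan R_\lambda(fe^g),fe^{-g}\ran_2=\iint f(x)f(y)\cosh\big(g(y)-g(x)\big)\mu(\d x)R_\lambda(x,\d y)\geq\lan R_\lambda f,f\ran_2.
$$
By \eqref{ap1}, $\e_\beta(fe^g,fe^{-g})\leq\e_\beta(f,f)$. The Cauchy--Schwarz inequality gives $\mu(fe^g)\mu(fe^{-g})\geq\mu(f)^2$, and the claim follows. \qed

\subsection{Proof of Proposition \ref{p-range}}\label{s22}

Write $\lambda_*=\lambda_*(\Omega)$ and $T_\gamma=T_\gamma(\mu)$. If $\beta<-\lambda_*$, choose $g\in\cN_{\Omega,0}$ with $\e_\beta(g,g)<0$. Then $\e_\beta(f+tg,f-tg)\to\infty$ as $t\to\infty$ for every $f$, which proves the second claim.

Suppose that $\beta>-\lambda_*$, and first take $\gamma>\beta\vee\beta_0$. With $\Omega_n$ as above, (F1) gives $\e_\gamma(R_\gamma{\bf1}_{\Omega_n},R_\gamma{\bf1}_{\Omega_n})\leq T_\gamma<\infty$. Passing to the weak limit, and using monotone convergence for $v\geq0$, we find that $R_\gamma1\in\F^\Omega$ and
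\begin{equation}\label{R1}
\e_\gamma(R_\gamma1,v)=\mu(v),\qquad v\in\F^\Omega.
\end{equation}
In particular, $\cN_{\Omega,0}$ is a closed hyperplane of $\F^\Omega$.

Now let $\gamma>-\lambda_*$ be arbitrary. On $\cN_{\Omega,0}$ we have $\e_\gamma(g,g)\geq(\gamma+\lambda_*)\mu(g^2)$, so $\e_\gamma$ is coercive there for $\|\cdot\|$. By the Lax--Milgram theorem, there are unique $p_\gamma,q_\gamma\in\cN_{\Omega,1}$ with
$$
\e_\gamma(p_\gamma,h)=\e_\gamma(h,q_\gamma)=0\qquad\text{for all }h\in\cN_{\Omega,0}.
$$
They solve invertible linear equations that depend affinely on $\gamma$. Hence $c(\gamma)=\e_\gamma(p_\gamma,q_\gamma)$ is real analytic on $(-\lambda_*,\infty)$. As in the proof of \cite[Theorem 2.1]{HKMW}, the identity
$$
\e_\gamma(p_\gamma+h,q_\gamma\pm h)=c(\gamma)\pm\e_\gamma(h,h),\qquad h\in\cN_{\Omega,0},
$$
shows that $f=(p_\gamma+q_\gamma)/2$, $g=(p_\gamma-q_\gamma)/2$ is a saddle point with value $c(\gamma)$. So the right-hand side of \eqref{add} equals $c(\beta)$.

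For large $\gamma$, \eqref{R1} gives $p_\gamma=R_\gamma1/T_\gamma$ and $c(\gamma)T_\gamma=1$. The Laplace transform $T_\gamma$ is analytic on $(\beta,\infty)$ and tends to $T_\beta$ as $\gamma\downarrow\beta$. Therefore $c(\beta)T_\beta=1$. \qed

\begin{rem}\label{r-ex}
The second case of Proposition \ref{p-range} occurs in very simple examples. Let $\cL u=u''-bu'$ on $\bR$ with $b$ bounded, and take $\mu=\d x$ and $\Omega=(0,1)$. We test $\lambda_*$ with $g(x)=\sin2\pi x$.
\begin{itemize}
\item[(1)] If $b\equiv k$, then $\lambda_*\leq4\pi^2$. Conjugation by $e^{kx/2}$ shows that $\bE_\mu[e^{\gamma\tau}-1]<\infty$ for $0<\gamma<\pi^2+k^2/4$. So \eqref{add} fails for the finite exponential moments of all orders $\gamma\in(4\pi^2,\pi^2+k^2/4)$.
\item[(2)] If $b(x)=kx$ on $\Omega$, then $\lambda_*\leq4\pi^2-k/2$. For $k>8\pi^2$, formula \eqref{add} fails for $0\leq\beta<k/2-4\pi^2$, and in particular for the mean exit time.
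\end{itemize}
Theorem \ref{main1} applies in both cases.
\end{rem}

\subsection{An example of jump diffusions with a large drift}\label{s23}

Take $E=\bR^d$ and $\mu=\d x$. For fixed $\kappa\geq0$ and $\alpha\in(0,2)$, consider
$$
\cL_k=\nabla\cdot a\nabla-kb\cdot\nabla+\kappa\Delta^{\alpha/2},\qquad k\in\bR,
$$
under the following conditions.
\begin{itemize}
\item[(B1)] The matrix $a$ is measurable, symmetric, bounded and uniformly elliptic.
\item[(B2)] $\operatorname{div}b=0$ in the sense of distributions, and $\|bv\|_2\leq C\|v\|_{H^1}$ for all $v\in H^1(\bR^d)$.
\end{itemize}
The bound in (B2) holds for bounded $b$, and for $b\in L^d$ when $d\geq3$. On $\F=H^1(\bR^d)$, let $\e^{(k)}=\e^{(0)}+k\check\e$, where
$$
\e^{(0)}(u,v)=\int\nabla u\cdot a\nabla v\,\d x+\kappa\lan(-\Delta)^{\alpha/4}u,(-\Delta)^{\alpha/4}v\ran_2,\qquad
\check\e(u,v)=\int v\,b\cdot\nabla u\,\d x.
$$
By (B2), $\check\e$ is bounded and antisymmetric on $\F$. Also $\check\e(v^+\wedge1,v-v^+\wedge1)=0$. So for every $k$, $\e^{(k)}$ is a regular lower bounded semi-Dirichlet form with $\beta_0=1$, and $\F^\Omega=H_0^1(\Omega)$.

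\begin{thm}\label{t-drift}
Assume {\rm(B1)--(B2)}. Let $\Omega\subset\bR^d$ be open and $\beta\in\bR$.
\begin{itemize}
\item[\rm(1)] $T_\beta^{(k)}(\mu)$ is even in $k$ and non-increasing for $k\in[0,\infty)$.
\item[\rm(2)] Suppose that $\Omega$ is bounded, and let $\mathcal I$ be the set of $f\in H^1_0(\Omega)$ with $f\geq0$, $\mu(f)=1$ and $b\cdot\nabla f=0$ a.e. Then, with $\inf\emptyset=\infty$,
$$
\lim_{k\to\infty}\frac1{T^{(k)}_\beta(\mu)}=\inf_{f\in\mathcal I}\e^{(0)}_\beta(f,f)\vee0.
$$
\end{itemize}
\end{thm}

\begin{proof}
Part (1) is Corollary \ref{c-comp}(1). It shows that the limit $\ell\in[0,\infty]$ in (2) exists. For bounded $f,g\in H_0^1(\Omega)$, the identity $\check\e(f,f)=0$ gives
\begin{equation}\label{anti}
\check\e(fe^g,fe^{-g})=\int f^2\,b\cdot\nabla g\,\d x=-2\int gf\,b\cdot\nabla f\,\d x.
\end{equation}
By truncation, the second equality also holds for unbounded $f\in H_0^1(\Omega)$ when $g\in C_c^\infty(\Omega)$.

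Let $f\in\mathcal I$ be bounded. By \eqref{Jk}, \eqref{anti} and Corollary \ref{c-comp}(2), $J_k(f)=\e_\beta^{(0)}(f,f)\vee0$ for all $k$. Hence $\ell\leq\e_\beta^{(0)}(f,f)\vee0$. Approximation by $(f\wedge n)/\mu(f\wedge n)$ extends this bound to all $f\in\mathcal I$.

Conversely, assume that $\ell<\infty$. By Theorem \ref{main1}, for each integer $k\geq1$ there is a bounded $f_k\geq0$ in $H_0^1(\Omega)$ with $\|f_k\|_2=1$ and $J_k(f_k)\leq\ell+1/k$. Taking $g=0$ gives
$$
\e_\beta^{(0)}(f_k,f_k)\leq(\ell+1/k)\mu(f_k)^2\leq(\ell+1)\mu(\Omega).
$$
So a subsequence converges, weakly in $H_0^1(\Omega)$ and strongly in $L^2$, to some $f\geq0$ with $\|f\|_2=1$ and $\e_\beta^{(0)}(f,f)\leq\ell\mu(f)^2$.

Fix $g\in C_c^\infty(\Omega)$. The functions $f_ke^{\pm g}$ are bounded in $H_0^1(\Omega)$, so \eqref{Jk} and \eqref{anti} give $\int f_k^2\,b\cdot\nabla g\,\d x=O(1/k)$. Along the subsequence,
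$$
\|(f_k^2-f^2)b\|_1\leq\|f_k-f\|_2\,\|(f_k+f)b\|_2\to0.
$$
Thus $\int gf\,b\cdot\nabla f\,\d x=0$ for all such $g$. Since $\nabla f=0$ a.e. on $\{f=0\}$, we get $b\cdot\nabla f=0$ a.e. Hence $f/\mu(f)\in\mathcal I$, and the infimum in (2) is at most $\ell$.
\end{proof}

\begin{rem}
For $\beta\geq0$, bounded $\Omega$ and small $|k|$, part (1) is \cite[Theorem 2.3]{HKMW}; see also \cite[Theorem 2.1]{HKM} for diffusions. For $\beta<0$, it implies that the critical exponent $\sup\{\gamma:T^{(k)}_{-\gamma}(\mu)<\infty\}$ is non-decreasing in $|k|$. For smooth diffusions on bounded smooth domains, this exponent is the principal Dirichlet eigenvalue, whose monotonicity was proved by Liu and Lou \cite{LL}. Theorem \ref{t-drift} gives monotonicity of each exponential moment, and it allows jumps. Part (2) is modelled on the description of the limiting eigenvalue through first integrals by Berestycki, Hamel and Nadirashvili \cite{BHN}.
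\end{rem}

\section{The exit time of general Markov processes}\label{s3}

In this section $X$ is a Borel right process and $\nu$ is a probability measure on $\Omega$. Recall that Lemmas \ref{l-occ} and \ref{l-poi} hold in this setting.

\subsection{Proof of Theorem \ref{main2}}

Write $T=T_\beta(\nu)$, and let $J(m)$ be the supremum in \eqref{gen}. Apply Lemma \ref{l-occ} with $\nu'=\nu$ and $\sigma=\tau\wedge n$. The measure \eqref{occ} is bounded by a multiple of $\nu R_1$, so its normalization $m_n$ belongs to $\mathcal P_{\Omega,\nu}$. Taking $c=\nu(u)/T'$ in \eqref{key}, we get
$$
J(m_n)\leq\Big(\bE_\nu\int_0^{\tau\wedge n}e^{-\beta t}\d t\Big)^{-1}\longrightarrow\frac1T.
$$

For the reverse inequality we may assume that $T<\infty$. Let $m\in\mathcal P_{\Omega,\nu}$, take $\xi=1$ in Lemma \ref{l-poi}, and put $u=w_n+\eps\in\D_+$. Then $(\beta-\cL)u=1+\beta\eps-r_n$ and $\nu(u)\leq T+\eps$. Hence
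$$
J(m)\geq\frac1{T+\eps}\bigg(1+\beta\eps-\frac{m\big(r_n/(w_n+\eps)\big)}{m\big(1/(w_n+\eps)\big)}\bigg).
$$
Let $n\to\infty$, using \eqref{rest}, and then let $\eps\to0$. This gives $J(m)\geq1/T$. \qed

\subsection{A lower bound for the exit time}

\noindent{\bf Proof of Corollary \ref{c-low}.}
Put $\rho=\widetilde\phi\nu$ and $m=\phi\rho$. Since $\rho=(1+\lambda_0)\rho R_1\ll\nu R_1$, we have $m\in\mathcal P_{\Omega,\nu}$. Fix $u\in\D_+$. We first show that
\begin{equation}\label{dv}
-m(\cL u/u)\leq\lambda_0.
\end{equation}

For $t>0$, let $\bQ_t=e^{\lambda_0t}\phi(X_t){\bf1}_{\{t<\tau\}}\bP_\rho$. By the two eigenvalue equations, $\bQ_t$ is a probability measure under which $X_s$ has law $m$ for all $s\leq t$. So the variables
$$
A_t=-\frac1t\int_0^{t\wedge\tau}\frac{\cL u}{u}(X_s)\d s
$$
have $\bQ_t$-mean $-m(\cL u/u)$, and they are bounded uniformly in $t$. By \eqref{mart} with $c=0$, $\bE_\rho[e^{tA_t}]\leq C:=\rho(u)/\inf u$. Markov's inequality then gives, for $\eps,M>0$,
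$$
\bQ_t(A_t>\lambda_0+\eps)\leq m(\phi>M)+CMe^{-\eps t}.
$$
Letting $t\to\infty$, $M\to\infty$ and $\eps\to0$, in this order, proves \eqref{dv}.

By the Cauchy--Schwarz inequality, $\nu(u)m(1/u)\geq\nu\big((\phi\widetilde\phi)^{1/2}\big)^2$. Using this and \eqref{dv} in Theorem \ref{main2}, we obtain
$$
\frac1{T_\beta(\nu)}\leq\frac{\lambda_0+\beta}{\nu\big((\phi\widetilde\phi)^{1/2}\big)^2},\qquad\beta>-\lambda_0.
$$
The bound for exponential moments is the case $\beta=-\gamma$. \qed

\end{document}
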